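\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cset}{\mathbb C}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[VOP with the $q$-Bochner property]
{Classification of vector orthogonal polynomials with the $q$-Bochner property}
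\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vector orthogonal polynomials (VOP) are characterized by a recurrence relation with $d+2$ terms. The generalized Bochner problem asks for all VOP that are eigenfunctions of a differential, difference or $q$-difference operator. We solve it for $q$-difference operators of arbitrary order, for every $d\ge2$ and every $q$ that is not a root of unity.

The solutions are exactly the Darboux transforms of two types of explicit systems. The first type is obtained by applying to $x^n$ a product of any number of quantum dilogarithms, ordered by slope. The $q$-analogues of the known differential solutions need only one factor, and the longer products form a new infinite hierarchy. The second type is a single self-dual basic hypergeometric family. We also decide when two of these systems are Darboux equivalent, and we show that an eigenoperator of order $m$ exists for some system if and only if $d+1$ divides $m$. The proof rests on a rigidity theorem: a bispectral operator is determined, up to Darboux transformations, by the edges of its Newton polygon.
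\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Bochner's theorem \cite{Bo} singles out the classical orthogonal polynomials by two equations: a 3-term recurrence in the degree and a second order differential equation in the argument. Hahn \cite{Ha} found the corresponding list for second order $q$-difference equations. In this paper both equations are allowed to have higher order.

Monic polynomials $P_n(x)$, $\deg P_n=n$, $n\ge0$, are called \emph{vector orthogonal} (VOP), or \emph{$d$-orthogonal}, if
\begin{equation}\label{rec}
xP_n=P_{n+1}+\sum_{j=0}^{d}\gamma_j(n)P_{n-j},\qquad \gamma_d(n)\ne0\ \text{ for } n\ge d .
\end{equation}
Here $d\ge1$, and terms with negative index are omitted. By \cite{VI,Ma} this is equivalent to orthogonality with respect to $d$ functionals. Horozov \cite{Ho} posed the generalized Bochner problem (GBP), which in short reads as follows.

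\begin{quotation}
\textit{Given $m$ and $d$, determine all $d$-orthogonal systems that consist of eigenfunctions of an operator of order $m$.}
\end{quotation}

\noindent
He proposed it for differential, difference and $q$-difference operators. In the first two cases he constructed solutions from automorphisms of subalgebras of the Weyl algebra. The differential ones are $e^{p(G)}x^n$, where $G=R(x\partial_x)\partial_x$ and $p,R$ are polynomials.

The differential GBP has since been solved. Horozov, Shapiro and Tater \cite{HST} treated $m=3$, $d=2$ and proposed general conjectures. Castillo and Shapiro \cite{CS} settled $d=1$. Castillo \cite{Ca} proved that for $d\ge2$ every solution is a Darboux transform of one of Horozov's systems.

Much less is known for $q$-difference operators. For $d=1$ there are Hahn's list and constructions of higher order \cite{VZ,AD}. For $d\ge2$ several basic hypergeometric families are known \cite{BLO,LO}, but we know of no classification, even for $m=3$, $d=2$. Our goal is to solve the $q$-difference GBP for all $m$ and all $d\ge2$. The literal $q$-version of Castillo's theorem turns out to be false: the $q$-analogues of Horozov's systems are only the first level of an infinite hierarchy.

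Throughout, $q\in\Cset^*$ is not a root of unity, $y$ is the operator $yf(x)=f(qx)$, and $(s;q)_k=\prod_{i=0}^{k-1}(1-sq^i)$. A $q$-difference operator is a finite sum $L=\sum_{j\in\Zset} c_j(x)y^j$ with rational coefficients. Its order is the difference between the largest and the smallest exponent of $y$. A system of VOP has the \emph{$q$-Bochner property} if
\[
LP_n=\la_nP_n,\qquad n\ge0,
\]
for some nonscalar $q$-difference operator $L$. We call such an $L$ a \emph{Bochner operator}.

Let us first describe the construction in the simplest case. For a polynomial $g$ with $g(0)=1$ define a formal power series $E_g$ by
\begin{equation}\label{dilog}
E_g(s/q)=g(s)E_g(s),\qquad E_g(0)=1 .
\end{equation}
If $|q|<1$, then $E_g(s)=\prod_{k\ge1}g(q^ks)$. This is the quantum dilogarithm \cite{FK}, in the higher degree form of \cite{Na}. Put $G=x^{-1}(1-y)$ and $W=E_g(G)$. From $Gy=qyG$ and $x=(1-y)G^{-1}$ one gets
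\[
Wy^{-1}W^{-1}=y^{-1}g(G),\qquad W^{-1}xW=x-y\,\bigl(g(qG)-1\bigr)G^{-1}.
\]
So the polynomials $P_n=Wx^n$ satisfy both a $q$-difference equation and a finite recurrence. For $\deg g=2$ they are the Al-Salam--Carlitz polynomials \cite{KLS}. The new feature of the $q$-case is that $G$ can be replaced by other monomials $G^ay^b$, and that the resulting series can be multiplied, provided their slopes $b/a$ decrease. This leads to the first of our two types of \emph{basic systems} with base $q$.

\medskip\noindent
\textbf{Type A.} Choose a polynomial $R$ with $R(0)=1$, $R(1)=0$ and $R(q^n)\neq0$ for $n\ge1$. Choose $r\ge1$ pairs of coprime integers $a_i\ge1$, $b_i\ge0$ with
\[
b_1/a_1>b_2/a_2>\dots>b_r/a_r,
\]
and nonconstant polynomials $g_1,\dots,g_r$ with $g_i(0)=1$. Put $G=x^{-1}R(y)$ and
\begin{equation}\label{typeA}
P_n=E_{g_1}(G^{a_1}y^{b_1})\,E_{g_2}(G^{a_2}y^{b_2})\cdots E_{g_r}(G^{a_r}y^{b_r})\,x^n .
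\end{equation}
The series terminate, because $G$ lowers the degree of polynomials. Set also $(a_0,b_0)=(0,1)$, $g_0=R$, $k_i=\deg g_i$ and $\omega_{ij}=b_ia_j-a_ib_j$. The number $d$ is given by
\begin{equation}\label{dA}
d+1=\sum_{j=1}^r a_jk_jh_j,\qquad\text{where}\quad h_j=b_j+\sum_{0\le i<j}\omega_{ij}k_ih_i\quad(0\le j\le r).
\end{equation}

\medskip\noindent
\textbf{Type B.} Choose $\kappa\ne0$ and a polynomial $g$ of degree $d+1\ge2$ with $g(0)=1$ and $g(\kappa q^n)\ne0$ for $n\ge1$. Let $P_n$ be the monic multiple of
\begin{equation}\label{typeB}
\varphi_n(x)=\sum_{k=0}^n\frac{(q^{-n};q)_k\,(\kappa x;q)_k\;q^k}{(q;q)_k\;g(\kappa q)g(\kappa q^2)\cdots g(\kappa q^k)} .
\end{equation}
These ${}_{d+2}\phi_{d+1}$ polynomials are the known VOP of big $q$-Laguerre type \cite{LO}.

\medskip
Two systems of VOP are \emph{$q$-Darboux transforms} of each other if, for all large $n$,
\begin{equation}\label{darboux}
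f(x)P_n=\sum_j\alpha_j(q^n)\wt P_{n+j},\qquad
\wt f(x)\wt P_n=\sum_j\wt\alpha_j(q^n)P_{n+j}.
\end{equation}
Here $f,\wt f$ are fixed nonzero polynomials, and $\alpha_j,\wt\alpha_j$ are finitely many fixed rational functions. This is the usual notion: the polynomial $f\wt f$ of one recurrence operator splits into two factors, and exchanging them gives the same polynomial of the other one.

\begin{theorem}\label{main}
Let $d\ge2$. A $d$-orthogonal system has the $q$-Bochner property if and only if, for some integer $k\ne0$, it is a $q^k$-Darboux transform of a basic system of type A or B with base $q^k$ and the same $d$.
\end{theorem}

The integer $k$ only reflects the fact that a $q^k$-difference operator is also a $q$-difference operator. The second theorem describes the orders and the Darboux classes.

\begin{theorem}\label{second}
Let $d\ge2$.

(i) Each basic system is $d$-orthogonal and has a Bochner operator of order $d+1$ with eigenvalues $q^{-n}$.

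(ii) The eigenvalue of any Bochner operator of a $d$-orthogonal system is a polynomial in $q^n$ or a polynomial in $q^{-n}$. If this polynomial has degree $N$, then the operator has order $N(d+1)$. Thus the GBP has a solution for $(m,d)$ if and only if $d+1$ divides $m$.

(iii) Two basic systems with base $q$ are $q$-Darboux transforms of each other if and only if they have the same type and the same parameters modulo $q^{\Zset}$. For type A this means the same pairs $(a_i,b_i)$ and the same multisets of roots of $R,g_1,\dots,g_r$ in $\Cset^*/q^{\Zset}$. For type B it means the same $\kappa$ and the same multiset of roots of $g$ in $\Cset^*/q^{\Zset}$.
\end{theorem}

By \eqref{dA} there are finitely many basic families for each $d$. The $q$-analogues of Horozov's systems are those with $r=1$ and $(a_1,b_1)=(1,0)$. The systems with $r\ge2$ appear to be new. We do not classify the case $d=1$, where the $q$-Jacobi polynomials give further solutions; see Remark \ref{d1}.

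The proof uses the Newton polygon of $L$, regarded as a Laurent polynomial in $x$ and $y$. Each edge carries a formal $q$-difference module. For an edge at lattice distance $h>0$ from the origin, the recurrence forces every exponent of this module to occur in exactly $h$ Jordan blocks of equal size. This has two consequences. First, the exponents and the sizes determine the system up to Darboux transformations. Second, the length of the edge is divisible by $h$, and this leaves only the polygons of types A and B.

Several ingredients come from earlier work. The ad-conditions go back to \cite{DG}, wave operators with rational coefficients to \cite{Wi}, and the algebraic treatment of bispectral Darboux transformations to \cite{BHY}. The elimination of terms of the recurrence by means of plane curves, used in Lemma \ref{ad} and Proposition \ref{nojacobi}, has a differential counterpart in \cite{Ca}. So does the argument with functionals in Proposition \ref{converse}. Conjugation by a quantum dilogarithm is the quantum mutation of \cite{FG}, and products ordered by slope are familiar from wall-crossing \cite{KS}. Our condition on the edges is related to maximal mutability \cite{CKPT} and to the non-logarithmic conditions of \cite{MY}. Here it is derived from bispectrality.

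The paper has three parts. Part \ref{I} contains the general theory: wave operators in Sect.~\ref{BT}, the analysis of an edge in Sect.~\ref{loc}, and rigidity in Sect.~\ref{rig}. In Part \ref{II} we study the basic systems (Sect.~\ref{bas}) and prove the two theorems (Sect.~\ref{cla}). Part \ref{III} gives the list for $d=2$ and the first system with two factors.

\part{Theory}\label{I}

\section{Bispectral operators in the quantum torus}\label{BT}

The relation $yx=qxy$ defines three algebras
\[
\A=\bigoplus_{j\in\Zset}x^j\Cset[y^{\pm1}]\ \subset\
\R=\bigoplus_{j\in\Zset}x^j\Cset(y)\ \subset\
\K=\Bigl\{\sum_{j\le j_0}x^jr_j(y)\ :\ r_j\in\Cset(y)\Bigr\}.
\]
The first is the quantum torus and the last is a skew field. The word \emph{generic} will mean ``outside a countable set''.

Consider an element of $\A$ of the form
\begin{equation}\label{form}
L=\la(y)+\sum_{i=1}^{\beta}x^{-i}l_i(y),\qquad \la\notin\Cset .
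\end{equation}
There is a unique $W=\sum_{i\ge0}x^{-i}w_i(y)\in\K$ with $w_0=1$ and $LW=W\la(y)$. Indeed, this equation says that
\begin{equation}\label{wave}
\bigl(\la(y)-\la(q^{-i}y)\bigr)w_i(y)=\sum_{j=1}^{\min(i,\beta)}l_j(q^{j-i}y)\,w_{i-j}(y).
\end{equation}
We call $W$ the \emph{wave operator} of $L$ and put $J=W^{-1}xW=x+\sum_{j\ge0}x^{-j}\Gamma_j(y)$.

\begin{definition}
The operator \eqref{form} is \emph{bispectral} if $\beta\ge1$, $l_\beta\ne0$ and $J\in\R$. In this case $x^{-d(L)}$ denotes the lowest power of $x$ in $J$. We call $L$ \emph{reduced} if the exponents of $y$ in $L$ have greatest common divisor $1$.
\end{definition}

Objects attached to a second operator $\wt L$ will carry a tilde. Suppose that $L$ and $\wt L$ are bispectral and that
\begin{equation}\label{inter}
fW=\wt WQ,\qquad 0\neq f\in\Cset[x],\quad Q=\sum_j x^j\alpha_j(y)\in\R .
\end{equation}
Then $QJ=\wt JQ$, and comparing the lowest powers of $x$ gives $d(L)=d(\wt L)$.

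\begin{lemma}\label{dict}
A Bochner operator $L$ of a $d$-orthogonal system is bispectral. It satisfies $d(L)=d$, $\la_n=\la(q^n)$ and $l_\beta(1)=0$. For two Bochner operators, \eqref{inter} implies the first relation in \eqref{darboux} for all large $n$.
\end{lemma}

\begin{proof}
For each $n\ge0$ the function $Lx^n=x^n\sum_jc_j(x)q^{jn}$ is a polynomial of degree at most $n$. Inverting a Vandermonde matrix, we get $c_j\in\Cset[x^{-1}]$. So $L$ has the form \eqref{form}, with $\la_n=\la(q^n)$. Here $\la$ is not constant, since $L$ is not scalar. As $L1$ is a constant, $l_i(1)=0$ for all $i\geq 1$.

By Kronecker's theorem $\Cset$ has an absolute value, possibly non-archimedean, with $|q|\ne1$. If $c$ is the constant term of $\la$, then $|\la(q^n)-c|$ is eventually strictly monotone. Hence, for fixed $s$ and large $n$, we have $\la(q^n)\ne\la(q^{n-i})$ for $1\le i\le n+s$. The coefficients of $P_n$ satisfy \eqref{wave} with $y=q^n$. Therefore, for large $n$,
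\begin{equation}\label{coef}
w_i(q^n)\ \text{is defined and equals the coefficient of $x^{n-i}$ in $P_n$},\quad 0\le i\le n+s .
\end{equation}
The equation $xW=WJ$ determines the $\Gamma_j$ by the same triangular system that determines the expansion of $xP_n$ in the basis $\{P_k\}$. So for each $j$ and large $n$ we have $\Gamma_j(q^n)=\gamma_j(n)$, where $\gamma_j=0$ for $j>d$. Thus $J\in\R$ and $d(L)=d$. In particular $W\neq1$, so we can take $\beta\ge1$ with $l_\beta\ne0$.

For the last statement, evaluate the coefficients of $x^k$, $k\ge-n$, in \eqref{inter} at $y=q^n$, and use \eqref{coef} with $s=\deg f$.
\end{proof}

For a bispectral $L$ let $\B\subset\A$ be the algebra generated by $x$ and $L$. Then $W^{-1}\B W\subset\R$. This gives the following form of the ad-condition.

\begin{lemma}\label{ad}
Let $\xi$ be an eigenvector of $L$ in some $\A$-module. Then $\Cset[L]A\xi$ is finite-dimensional for every $A\in\B$.
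\end{lemma}

\begin{proof}
Write $W^{-1}AW=\sum_{j\in I}x^jr_j(y)$ with $I$ finite. If $\la$ contains a positive power of $y$, then $y$ is integral over $\Cset[\la(y)]$, and likewise for $y^{-1}$. Hence each $\la(q^jy)$ is integral over $\Cset[\la(y)]$. Choose $\Phi(s,t)=\sum\Phi_{ik}s^it^k$, monic in $s$, such that $\Phi(\la(q^jy),\la(y))=0$ for $j\in I$. For any polynomial $\Phi$ we have
\begin{equation}\label{elim}
W^{-1}\Bigl(\sum_{i,k}\Phi_{ik}L^iAL^k\Bigr)W=\sum_{j\in I}x^jr_j(y)\,\Phi\bigl(\la(q^jy),\la(y)\bigr).
\end{equation}
With our choice this is zero. So $L\xi=\theta\xi$ implies $\Phi(L,\theta)A\xi=0$.
\end{proof}

We shall also use the module $\F_t=\Cset((x^{-1}))$, $t\in\Cset^*$, in which $y$ acts by $x^k\mapsto tq^kx^k$. The elements of $\K$ whose coefficients have no poles on $tq^{\Zset}$ form a ring acting on $\F_t$. For generic $t$ this ring contains $W^{\pm1}$, and $W1\in\F_t$ is an eigenvector of $L$ with eigenvalue $\la(t)$.

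\section{The edges of the Newton polygon}\label{loc}

\subsection{Local modules}
The Newton polygon of a nonzero $A=\sum c_{ij}x^iy^j\in\A$ is the convex hull of the points $(i,j)$ with $c_{ij}\ne0$. Newton polygons add under multiplication. A primitive vector $v=(b,a)\in\Zset^2$ gives $x^iy^j$ the weight $bi+aj$. Let $v(A)$ be the least weight of a term of $A$, and let $\ini_vA$ be the sum of the terms of this weight.

Put $u=u_v=x^{-a}y^b$. This monomial has weight $0$, and
\begin{equation}\label{comm}
uM=q^{v(M)}Mu\qquad\text{for every monomial }M .
\end{equation}
Fix a monomial $z$ of weight $1$. Then $\ini_vA=z^{v(A)}p(u)$ with a Laurent polynomial $p$. The nonzero roots of $p$, counted with multiplicity, define a divisor $\dv_vA$ on $\Cset^*/q^{\Zset}$. We write $[c]$ for the class of $c$. The degree of $\dv_vA$ is the lattice length of the face of the Newton polygon with inner normal $v$. Both $v(A)$ and $\dv_vA$ are additive on products.

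Let $\A_v$ be the algebra of series $\sum_{k\ge k_0}z^kp_k(u)$ with $p_k\in\Cset[u^{\pm1}]$. For $0\neq K\in\A$, $c\in\Cset^*$ and $e\ge1$ put
\[
\M_v(K)=\A_v/\A_vK,\qquad \N(c,e)=\A_v/\A_v(u-c)^e .
\]
The module $\N(c,e)$ consists of the series $\sum_{k\geq k_0} z^k\eta_k$ with $\eta_k\in\Cset[u]/(u-c)^e$. Up to isomorphism it depends only on $[c]$ and $e$. Let $F_k\subset\N(c,e)$ be the subspace of series that involve only $z^j$ with $j\ge k$. If $\ini_vA=z^{v(A)}p(u)$, then $A$ induces a map
\begin{equation}\label{gr}
F_k/F_{k+1}\longrightarrow F_{k+v(A)}/F_{k+v(A)+1},\qquad \eta\mapsto p(q^ku)\eta .
\end{equation}
This map is bijective for all but finitely many $k$.

A subset of a finite-dimensional $\Cset((z))$-space is \emph{bounded} if it lies in a finitely generated $\Cset[[z]]$-submodule.

\begin{lemma}\label{fuchs}
We have $\M_v(K)\cong\bigoplus_i\N(c_i,e_i)$, where $\sum_ie_i[c_i]=\dv_vK$. A subset of $\M_v(K)$ is bounded if and only if its elements have representatives in $\A_v$ whose weights are uniformly bounded from below.
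\end{lemma}

\begin{proof}
Multiplying $K$ on the left by a monomial, we may assume that $\ini_vK=p(u)$ is a polynomial of degree $\ell$ with $p(0)\neq0$. Successive division by $p$ shows that $1,u,\dots,u^{\ell-1}$ is a basis of $\M_v(K)$ over $\Cset((z))$. It also shows that the $\Cset[[z]]$-span of this basis is the image of the series of weight $\ge0$. This proves the second statement.

In this basis $u$ acts, subject to $uz=qzu$, by a matrix in $GL_\ell(\Cset[[z]])$ whose constant term is the companion matrix of $p$. We now use the formal theory of Fuchsian $q$-difference systems \cite[\S1]{Sa}, \cite[Ch.~12]{PS}. It states that a change of basis over $\Cset((z))$ makes such a matrix constant, while the eigenvalues of its constant term change only by powers of $q$. (One removes resonances by shearing and then solves for the change of basis term by term. This only requires that $q$ is not a root of unity.) The Jordan form of the constant matrix gives the decomposition.
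\end{proof}

\subsection{Outer edges of a bispectral operator}
For a bispectral $L$ let $\Delta(L)$ be the convex hull of its Newton polygon and the origin. This is the Newton polygon of $L-\theta$ for generic $\theta\in\Cset$. It is two-dimensional and lies to the left of the vertical axis. We call an edge of $\Delta(L)$ \emph{outer} if it does not contain the origin. Normals to edges are always taken primitive and pointing inwards. The edge with normal $v$ is outer exactly when $v(L)<0$, and then we put
\[
D_v(L)=\frac{\dv_vL}{-v(L)} .
\]
The normals of the outer edges, together with the divisors $D_v(L)$, are the \emph{edge data} of $L$.

\begin{proposition}\label{key}
Let $L$ be reduced and bispectral. Let $v$ be the normal of an outer edge, and write $h=-v(L)$ and $D_v(L)=\sum e_c[c]$ with distinct classes $[c]$ and $e_c>0$. Then:

(i) $v(x)\ge0$.

(ii) The $e_c$ are integers, and $\M_v(L-\theta)\cong\bigoplus_c\N(c,e_c)^{h}$ for generic $\theta$.

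(iii) For each $c$ and all large $k$ the following holds in $\N(c,e_c)$. If $\xi$ is an eigenvector of $L$, or if $\xi\in F_k$, then $\B\xi\subset F_{-k}$.
\end{proposition}

\begin{proof}
Fix one of the classes $[c]$ and any $e\ge1$. We work in $\N(c,e)$.

\emph{Step 1.} Choose $k_0>0$ such that \eqref{gr} is bijective for $A=L$ and $|k|\ge k_0$. If $\xi\notin F_{-k_0}$, then each application of $L$ lowers the leading exponent of $\xi$ by $h$, so $\Cset[L]\xi$ is infinite-dimensional. By Lemma \ref{ad}, all eigenvectors of $L$ therefore lie in
\[
S=\{\xi\ :\ \B\xi\subset F_{-k_0}\}.
\]
This subspace of $F_{-k_0}$ is $\B$-invariant and closed in the $z$-adic topology. Put $S_k=S\cap F_k$ and $\delta_k=\dim S_k/S_{k+1}\le e$.

\emph{Step 2. The sequence $\delta_k$ is eventually constant.} By \eqref{gr}, for each nonzero $A\in\B$ we have $\delta_k\le\delta_{k+v(A)}$ for large $k$. For $A=L$ this reads $\delta_k\le\delta_{k-h}$, so the sequence is eventually $h$-periodic. Then, for large $k$,
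\[
\delta_k\le\delta_{k+v(A)}\le\dots\le\delta_{k+hv(A)}=\delta_k ,
\]
so every $v(A)$ is an eventual period. It remains to see that the numbers $v(A)$ generate $\Zset$. Write $L=\sum c_j(x)y^j$. The map $X\mapsto Xx-q^ixX$ preserves $\B$ and multiplies $c_j(x)y^j$ by $(q^j-q^i)x$. Hence $\B$ contains each term $c_j(x)y^j$, multiplied by a power of $x$. So the group generated by the $v(A)$ contains $v(x)$, and it contains $jv(y)$ whenever $c_j\ne0$. Since $L$ is reduced and $v$ is primitive, this group is $\Zset$. Denote the eventual value of $\delta_k$ by $\delta(e)$.

\emph{Step 3. For generic $\theta$ the kernel of $L-\theta$ has dimension $h\delta(e)$.} Fix a large $k$. By Step 2 the map $L-\theta\colon S_k\to S_{k-h}$ is bijective on all successive quotients. As $S$ is closed, it is bijective. So the kernel of $L-\theta$, which lies in $S$, is isomorphic to the kernel of the induced map
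\[
\bar L-\theta\pi\colon S/S_k\longrightarrow S/S_{k-h}
\]
of finite-dimensional spaces. The projection $\pi$ is surjective, so $\bar L-\theta\pi$ is surjective for all but finitely many $\theta$. Its kernel then has dimension $\dim S_{k-h}/S_k=h\delta(e)$.

\emph{Step 4.} Take $\theta$ generic for all $e$ at once. Let $e_1,\dots,e_s$ be the sizes of the summands of $\M_v(L-\theta)$ that belong to $[c]$. By Lemma \ref{fuchs}, $\sum e_i=he_c$. The kernel of $L-\theta$ in $\N(c,e)$ is $\Hom_{\A_v}(\M_v(L-\theta),\N(c,e))$. The kernel of $(u-c')^{e'}$ in $\N(c,e)$ has dimension $\min(e,e')$ if $[c']=[c]$, and is zero otherwise. Therefore
\[
\sum_{i=1}^s\min(e,e_i)=h\,\delta(e)\qquad\text{for all }e\ge1 .
\]
For $e=1$ we get $0<s=h\delta(1)\le h$, so $s=h$. Subtracting consecutive equations, we see that the number of $i$ with $e_i\ge e$ is divisible by $h$. So it is $0$ or $h$ for each $e$, and all the $e_i$ are equal. This proves (ii).

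For $e=e_c$ we obtain $\delta(e)=e$. Since $S$ is closed, it contains $F_k$ for large $k$, which proves (iii). Finally, the monomial $x$ shifts leading exponents by exactly $v(x)$ and preserves the nonzero space $S\subset F_{-k_0}$. This gives (i).
\end{proof}

\section{Rigidity}\label{rig}

The next lemma passes from the edges to the operator itself. It is an analogue of the fact that a coherent sheaf on a projective curve has a finite-dimensional space of sections.

\begin{lemma}\label{finite}
Let $K\in\A$ have a two-dimensional Newton polygon $\Delta$. Let $V\subset\A$ be a subspace whose image in $\M_v(K)$ is bounded for the normal $v$ of each edge of $\Delta$. Then the image of $V$ in $\A/\A K$ is finite-dimensional.
\end{lemma}

\begin{proof}
Fix an interior point $o$ of $\Delta$ and consider the dilations $\Delta_t=\Delta+(t-1)(\Delta-o)$, $t\ge1$. Let $\Delta^v$ and $\Delta_t^v$ be the edges with normal $v$. Choose $C$ such that, for each $v$, every element of $V$ is congruent modulo $\A_vK$ to a series of weight $\ge-C$. Choose $t_0\geq1$ such that, for each $v$, the weight on $\Delta^v_{t_0}$ is less than $-C$. We show that every class in the image of $V$ has a representative supported in $\Delta_{t_0}$.

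Take a representative $A$ supported in $\Delta_t$, with $t\ge t_0$ as small as possible. The minimum exists, because the boundary of $\Delta_t$ meets $\Zset^2$ only for a discrete set of $t$. Suppose that $t>t_0$.

If $A$ has terms on $\Delta_t^v$, then $v(A)<-C$. Hence $\ini_vA=Z\ini_vK$ for some $Z\in\A$, and $Z$ is supported in $(t-1)(\Delta^v-o)$. The representative $A-ZK$ is supported in $\Delta_t$ and has no terms on $\Delta_t^v$. Moreover, $ZK$ can have a term on another edge $\Delta_t^{v'}$ only if $Z$ has a term in $(t-1)(\Delta^{v'}-o)$. In that case the two edges of $\Delta_t$ share a vertex, and $Z\ini_vK=\ini_vA$ has a term at this vertex. Thus an edge that carries no terms of $A$ carries no terms of $A-ZK$.

So we can clear the edges of $\Delta_t$ one after another. This contradicts the minimality of $t$.
\end{proof}

\begin{theorem}\label{rigid}
Let $L$ and $\wt L$ be reduced bispectral operators with the same edge data, and let $\Delta(L)$ be a positive multiple of $\Delta(\wt L)$. Then \eqref{inter} holds for some $f$ and $Q$.
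\end{theorem}

\begin{proof}
The edge data give finitely many modules $\N(c,e_c)$, for the various outer edges. Choose $k$ such that Proposition \ref{key}(iii) holds in all of them, for both operators.

There is a nonzero polynomial $f(x)$ with $fF_{-k}\subset F_k$ in each of these modules. Indeed, $x$ preserves all the $F_j$, by Proposition \ref{key}(i). So we can take the product of the characteristic polynomials of $x$ on the spaces $F_{-k}/F_k$. Write
\[
Q=\wt W^{-1}fW=\sum_{j\le \deg f}x^j\alpha_j(y)\in\K .
\]
We must show that the sum is finite.

Let $t$ be generic and put $\theta=\la(t)$. We apply Lemma \ref{finite} to $K=L-\theta$ and $V=\Cset[\wt L]f$. For an outer edge, the class of $1$ in $\M_v(K)\cong\bigoplus\N(c,e_c)^h$ is an eigenvector of $L$, so its components lie in $F_{-k}$. The polynomial $f$ moves them into $F_k$, and all powers of $\wt L$ map $F_k$ into $F_{-k}$. So the image of $V$ is bounded. For any other edge $v(\wt L)\ge0$, so the elements of $V$ have weight at least $v(f)$, and the image is again bounded.

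Hence $V$ has finite-dimensional image in $\A/\A K$. Since $K$ annihilates $W1\in\F_t$, some nonzero polynomial in $\wt L$ annihilates $fW1$. Then the same polynomial in $\wt\la(y)$ annihilates $Q1=\sum_j\alpha_j(t)x^j$. The sequence $\wt\la(tq^j)$ takes each value finitely many times, so $\alpha_j(t)=0$ for almost all $j$. A generic $t$ is not a zero of any nonzero $\alpha_j$. Therefore $Q\in\R$.
\end{proof}

The absence of VOP of Jacobi type was noticed in \cite{Ho}. In our setting it follows from Lemma \ref{finite}.

\begin{proposition}\label{nojacobi}
Let $L$ be reduced and bispectral, with $d(L)\ge2$. Then $\la\in\Cset[y]$ or $\la\in\Cset[y^{-1}]$.
\end{proposition}

\begin{proof}
Put $d=d(L)$, and suppose that the extreme powers in $\la$ are $y^{-N}$ and $y^{N'}$ with $N,N'>0$. Then all edges of $\Delta(L)$ are outer, except the one with normal $(-1,0)$. The map $y\mapsto(\la(qy),\la(y))$ from $\Cset^*$ to $\Cset^2$ is proper, so its image is an algebraic curve $\Phi=0$. At infinity on this curve, the ratio of the first coordinate to the second has only the limit values $q^{-N}$ and $q^{N'}$.

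Put $A=\sum\Phi_{ik}L^ixL^k\in\B$. By \eqref{elim},
\[
W^{-1}AW=\sum_{j=0}^dx^{-j}\,\Gamma_j(y)\,\Phi\bigl(\la(q^{-j}y),\la(y)\bigr).
\]
Conjugation in $\K$ preserves the degree in $x$, so $v(A)\ge0$ for $v=(-1,0)$. Let $t$ be generic. For the outer edges, $\Cset[A]$ has bounded image in $\M_v(L-\la(t))$ by Proposition \ref{key}. So Lemma \ref{finite} shows that $\Cset[A]W1\subset\F_t$ is finite-dimensional.

If the term with $j=d$ above were nonzero, then $(W^{-1}AW)^k1$ would have lowest term $x^{-kd}$ for every $k$, and these vectors would be independent. Hence $\Phi(\la(q^{-d}y),\la(y))=0$. Letting $y\to0$ and $y\to\infty$, we find that $q^{dN}$ and $q^{-dN'}$ belong to $\{q^{-N},q^{N'}\}$. So $dN=N'$ and $dN'=N$, which is impossible for $d\ge2$.
\end{proof}

\part{Applications}\label{II}

\section{Basic VOP}\label{bas}

For a polynomial $g$ with $g(0)\neq0$, let $\dv g$ be the divisor of its roots on $\Cset^*/q^{\Zset}$.

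\subsection{Type A}
We use the notation of \eqref{typeA} and \eqref{dA}. For $0\le i\le r$ put $v_i=(b_i,a_i)$ and $u_i=u_{v_i}=x^{-a_i}y^{b_i}$. The ordering of the slopes means that
\begin{equation}\label{omega}
v_j(u_i)=-v_i(u_j)=\omega_{ij}>0\qquad(i<j).
\end{equation}

\begin{proposition}\label{propA}
The polynomials \eqref{typeA} satisfy $LP_n=q^{-n}P_n$ for a reduced bispectral operator $L$ of order $d+1$ with $\la=y^{-1}$ and $d(L)=d$. The normals of its outer edges are $v_0,\dots,v_r$, and $D_{v_i}(L)=\dv g_i$. If $d\ge1$, the system is $d$-orthogonal.
\end{proposition}

\begin{proof}
For $i\ge1$ let $\sigma_i$ be the automorphism $X\mapsto E_{g_i}(u_i)XE_{g_i}(u_i)^{-1}$ of $\K$. For a monomial $M$, \eqref{dilog} and \eqref{comm} give
\begin{align}
\sigma_i(M)&=M\,g_i(u_i)g_i(q^{-1}u_i)\cdots g_i(q^{1-h}u_i)&&\text{if }v_i(M)=-h\le0,\label{mut1}\\
\sigma_i^{-1}(M)&=M\,g_i(qu_i)g_i(q^2u_i)\cdots g_i(q^{h}u_i)&&\text{if }v_i(M)=h\ge0.\label{mut2}
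\end{align}
Let $\sigma_0$ be the continuous automorphism of $\K$ that fixes $y$ and sends $x^{-1}$ to $G$. It satisfies \eqref{mut1} with $i=0$. We have $P_n=Wx^n$, where $W=\sigma_0\bigl(E_{g_1}(u_1)\cdots E_{g_r}(u_r)\bigr)$.

\emph{The $q$-difference operator.} Put $L=Wy^{-1}W^{-1}=\sigma_0\sigma_1\cdots\sigma_r(y^{-1})$ and apply $\sigma_r,\dots,\sigma_0$ in turn. By \eqref{omega}, formula \eqref{mut1} applies at every step. So $L$ is a finite sum of multiples of the monomials $y^{-1}u_r^{s_r}\cdots u_0^{s_0}$, over the tuples with
\[
0\le s_i\le k_i\Bigl(a_i+\sum_{j>i}\omega_{ij}s_j\Bigr).
\]
The coefficient of a tuple is nonzero if each $s_i$ equals one of its two bounds. Define positive integers $h_i^*=a_i+\sum_{j>i}\omega_{ij}k_jh_j^*$. Then $s_i\le k_ih_i^*$, and equality for one $i$ forces equality for all larger indices.

It follows that $L$ has the form \eqref{form} with $\la=y^{-1}$ and wave operator $W$. It is reduced, and its order is $\sum_{i\geq0} b_ik_ih_i^*$. This sum equals the sum in \eqref{dA}, because both expand to
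\[
\sum_{s\geq1}\ \sum_{0\le i_1<\dots<i_s\le r}b_{i_1}k_{i_1}\,\omega_{i_1i_2}k_{i_2}\cdots\omega_{i_{s-1}i_s}k_{i_s}\,a_{i_s}.
\]

\emph{The recurrence.} Since $x=\sigma_0(xR(qy))$, we have
\[
J=\sigma_0(J'),\qquad J'=\sigma_r^{-1}\cdots\sigma_1^{-1}\bigl(xR(qy)\bigr).
\]
Now \eqref{mut2} applies at every step. So $J'$ is a sum of multiples of $xu_0^{s_0}\cdots u_r^{s_r}$ with $0\le s_j\le k_j(b_j+\sum_{i<j}\omega_{ij}s_i)$. The terms with $s_1=\dots=s_r=0$ add up to $xR(qy)$, and the others have degree $\le0$ in $x$. The lowest degree is $-d$, and only the tuple $s_j=k_jh_j$ attains it. Hence
\[
J=x+\sum_{j=0}^dG^j\phi_j(y),
\]
where the $\phi_j$ are polynomials and $\phi_d$ is a nonzero monomial. Thus $L$ is bispectral with $d(L)=d$. Applying $xW=WJ$ to $x^n$ gives \eqref{rec}, with
\[
\gamma_d(n)=\phi_d(q^n)R(q^n)R(q^{n-1})\cdots R(q^{n-d+1})\ne0\qquad(n\ge d).
\]

\emph{The edge data.} By Proposition \ref{key}(i) it suffices to find $\ini_vL$ when $v(x)\ge0$. If $v(y)<0$, then $v(u_0)<0$ and all $v(u_j)\le0$. So only the tuple $s_j=k_jh_j^*$ has least weight, and $v$ is not normal to an outer edge.

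If $v(y)\ge0$, then, as $j$ grows, the numbers $v(u_j)$ are first positive and then negative, and $v(u_j)=0$ only if $v=v_j$. The weight is least exactly when $s_j=0$ in the first range and $s_j=k_jh_j^*$ in the second. This determines the tuple, unless $v=v_i$ for some $i$. For $v=v_i$ the initial form is a nonzero multiple of the right side of \eqref{mut1} with $h=h_i^*$. So $v_i(L)=-h_i^*$ and $\dv_{v_i}L=h_i^*\dv g_i$.
\end{proof}

\subsection{Type B}
With $g$ and $\kappa$ as in \eqref{typeB}, put
\begin{equation}\label{LB}
\begin{gathered}
G=x^{-1}(1-y),\qquad H=G+\kappa y,\qquad \chi(s)=\frac{g(s)-1}{s},\\
L=y^{-1}\bigl(1+G\chi(H)\bigr).
\end{gathered}
\end{equation}

\begin{proposition}\label{propB}
The system \eqref{typeB} is $d$-orthogonal. The operator $L$ is a reduced Bochner operator for it, of order $d+1$, with $\la=y^{-1}$. Its edge data are
\[
D_{(0,1)}(L)=\dv g,\qquad D_{(1,0)}(L)=[1],\qquad D_{(0,-1)}(L)=[\kappa^{-1}].
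\]
\end{proposition}

\begin{proof}
For $\pi_k=(\kappa x;q)_k$ one checks directly that $H\pi_k=\kappa q^k\pi_k$ and $y^{-1}G\pi_k=-\kappa(1-q^k)\pi_{k-1}$. Together with $y^{-1}H=y^{-1}G+\kappa$, this gives
\[
L\pi_k=q^{-k}\bigl(\pi_k-(1-q^k)g(\kappa q^k)\pi_{k-1}\bigr).
\]
Hence $L\varphi_n=q^{-n}\varphi_n$.

Put $x_n=q^{-n}/\kappa$ for $n\ge0$. For any polynomial $p$,
\[
(Hp)(x_n)=\frac{p(x_n)-(1-q^{-n})p(qx_n)}{x_n},\qquad
(y^{-1}Gp)(x_n)=\frac{p(x_{n+1})-p(x_n)}{x_{n+1}} .
\]
Therefore $(Lp)(x_n)=\sum_{i=-1}^{\min(d,n)}c_{n,i}\,p(x_{n-i})$, where the constants $c_{n,i}$ do not depend on $p$, and $c_{n,d}\ne0$ for $n\ge d$. Take $p=\varphi_j$ and use the symmetry $\varphi_j(x_n)=\varphi_n(x_j)$ of \eqref{typeB}. We obtain
\[
\kappa x\,\varphi_n(x)=\sum_{i=-1}^{\min(d,n)}c_{n,i}\,\varphi_{n-i}(x)
\]
at all points $x=x_j$, and hence identically. After normalization this is \eqref{rec}.

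Up to nonzero constants, the initial forms of $L$ for $v=(0,1)$, $(1,0)$, $(0,-1)$ are
\[
y^{-1}g(x^{-1}),\qquad y^{-1}G^{d+1},\qquad x^{-1}\bigl((\kappa-x^{-1})y\bigr)^d .
\]
They have weights $-1$, $-d-1$, $-d$ and occupy three consecutive edges. The corresponding monomials $u_v$ are $x^{-1}$, $y$, $x$. This gives the order and the three divisors. By Lemma \ref{dict} and Proposition \ref{key}(i) there are no other outer edges.
\end{proof}

\section{Classification of VOP}\label{cla}

\subsection{The possible polygons}

\begin{proposition}\label{shape}
Let $L$ be reduced and bispectral, and let $\la$ be a polynomial of degree $N$ in $y^{-1}$. Then $N^{-1}\Delta(L)$ is determined by the edge data. If also $l_\beta(1)=0$, then $L$ has the same edge data as one of the operators of Propositions \ref{propA} and \ref{propB}.
\end{proposition}

\begin{proof}
The right edge of $\Delta_0=N^{-1}\Delta(L)$ joins the origin to $(0,-1)$. All edges are outer except the two that meet at the origin. We follow the outer edges clockwise, starting from $(0,-1)$.

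Suppose that an edge with normal $v=(b,a)$ starts at the vertex $w$. Put $h=-\langle v,w\rangle>0$ and $k=\deg D_v(L)$. The corresponding edge of $\Delta(L)$ has lattice length $Nhk$. So our edge ends at
\begin{equation}\label{step}
w+kh\,(-a,b).
\end{equation}
This proves the first statement. By Proposition \ref{key}, $k$ is a positive integer and $b\ge0$. By induction all the vertices are lattice points, and the numbers $h$ are integers.

Now let $l_\beta(1)=0$. Then $l_\beta$ is not a monomial, so $\Delta_0$ has a left edge, with normal $(1,0)$. The divisor $D_{(1,0)}(L)$ contains $[1]$; let $\rho\ge1$ be its degree. There is at least one earlier edge, and all earlier normals have $a\ge1$. By \eqref{step} the left edge runs from $(-s,\epsilon-1)$ to $(-s,\delta)$, where
\[
s\ge1,\qquad \epsilon\ge0,\qquad \delta=\epsilon-1+\rho s\ge s-1 .
\]
If $\epsilon=0$, then the only earlier edge has normal $(0,1)$, and $\deg D_{(0,1)}(L)=s$.

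Suppose first that the left edge is the last outer edge. Choose polynomials $R,g_1,\dots,g_r$ with constant term $1$ and with the given divisors, representing $[1]$ in $R$ by the root $1$. These are parameters of type A with the required edge data.

Otherwise the next edge is outer, with normal $(b,-a)$, where $a\ge1$ and $b\ge0$. For this edge $h=bs+a\delta\ge1$. It ends strictly to the left of the vertical axis, so $kha<s$. In particular $h<s$, which forces $b=0$, $a=1$ and $h=\delta$. Now $k\delta\le s-1\le\delta$ gives $k=1$ and $\delta=s-1\geq1$. Hence $\epsilon=0$ and $\rho=1$. Any later normal would have $v(x)<0$, so there are no more outer edges.

Thus $\deg D_{(0,1)}(L)=s\ge2$, $D_{(1,0)}(L)=[1]$ and $D_{(0,-1)}(L)=[\kappa^{-1}]$ for some $\kappa$. Choose $g$ with $g(0)=1$ and $\dv g=D_{(0,1)}(L)$, avoiding the roots $\kappa q^n$, $n\ge1$. These are parameters of type B with the required edge data.
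\end{proof}

\subsection{Darboux transformations}
Let $\{\wt P_n\}$ be a basic system with $d\ge1$, and let $\wt L$ be its operator from Sect.~\ref{bas}. Since $\wt\la=y^{-1}$, formula \eqref{wave} shows that the coefficients of $\wt W$ are Laurent polynomials in $y$, and that $\wt P_n=\wt Wx^n$ for all $n\ge0$.

The algebra $\wt W^{-1}\wt\B\,\wt W\subset\A$ is generated by $y^{-1}$ and $\wt J$. The maps $X\mapsto y^{-1}X-q^{-j}Xy^{-1}$ separate the powers of $x$ in $\wt J$. So this algebra contains nonzero elements of $x\Cset[y^{\pm1}]$ and of $x^{-d}\Cset[y^{\pm1}]$. Multiplying them, we find for each $j\in\Zset$ a nonzero Laurent polynomial $r_j$ such that
\begin{equation}\label{big}
x^jr_j(y)\,\Cset[y^{-1}]\subset\wt W^{-1}\wt\B\,\wt W .
\end{equation}

\begin{proposition}\label{converse}
Every $d$-orthogonal system $\{P_n\}$ that is a $q$-Darboux transform of $\{\wt P_n\}$ has the $q$-Bochner property.
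\end{proposition}

\begin{proof}
For $\la\in\Cset[y^{-1}]$ define a linear operator $\Lambda$ on $\Cset[x]$ by $\Lambda P_n=\la(q^n)P_n$. By \eqref{darboux} there is an $n_1$, independent of $\la$, such that for $n\ge n_1$
\[
f\Lambda\wt f\,\wt P_n=\sum_{i,j}\phi_{ij}(q^n)\wt P_{n+i+j},\qquad
\phi_{ij}(y)=\alpha_i(q^jy)\,\la(q^jy)\,\wt\alpha_j(y).
\]
We impose three conditions on $\la$:
\begin{itemize}
\item $\phi_{ij}\in r_{i+j}\Cset[y^{-1}]$ for all $i,j$;
\item $\phi_{ij}(q^n)=0$ for all $i,j$ and $0\le n<n_1$;
\item $\la(q^n)=0$ for $0\le n<n_1+\deg\wt f$.
\end{itemize}
They hold for all $\la$ in a nonzero ideal of $\Cset[y^{-1}]$, so we can take $\la$ nonconstant. By \eqref{big},
\[
A=\wt W\Bigl(\sum_{i,j}x^{i+j}\phi_{ij}(y)\Bigr)\wt W^{-1}\in\wt\B .
\]
The operators $A$ and $f\Lambda\wt f$ agree on $\wt P_n$ for $n\ge n_1$, and both vanish on it for $n<n_1$. So $f\Lambda\wt f=A$ on $\Cset[x]$.

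Let $I$ be the set of exponents of $y$ in $A$, and let $\Theta$ be the composition of the maps $X\mapsto Xx-q^jxX$, $j\in I$. Then $f\,\Theta(\Lambda)\wt f=\Theta(A)=0$. We claim that $\Theta(\Lambda)=0$. Fix $k$, and let $\ell(p)$ be the coefficient of $P_k$ in $\Theta(\Lambda)p$. The functional $\ell$ vanishes on $\wt f\Cset[x]$. By \eqref{rec} it also vanishes on $P_n$ for large $n$. If $n$ were the last index with $\ell(P_n)\ne0$, then \eqref{rec} would give $\ell(\wt fP_{n+d\deg\wt f})\ne0$. So $\ell=0$, and the claim follows.

The equation $\Theta(\Lambda)=0$ is a recurrence with constant coefficients for the sequence $x^{-n}\Lambda(x^n)\in\Cset(x)$. Its characteristic roots $q^j$, $j\in I$, are simple. Hence $\Lambda(x^n)=\sum_{j\in I}c_j(x)q^{jn}x^n$ for all $n\geq0$, that is, $\Lambda=\sum c_j(x)y^j$. This is a Bochner operator.
\end{proof}

\subsection{Proofs of the main theorems}

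\begin{proof}[Proof of Theorem \ref{main}]
The ``if'' part is Proposition \ref{converse} with base $q^k$.

Conversely, let $L$ be a Bochner operator of a $d$-orthogonal system, $d\ge2$. Let $|k|$ be the greatest common divisor of the exponents of $y$ in $L$. Replacing $(q,y)$ by $(q^k,y^k)$, we may assume that $L$ is reduced. It is bispectral by Lemma \ref{dict}. By Proposition \ref{nojacobi} we can choose the sign of $k$ so that $\la$ is a polynomial in $y^{-1}$, of some degree $N$.

Proposition \ref{shape} provides a basic system whose operator $\wt L$ has the same edge data as $L$, and
\begin{equation}\label{homo}
\Delta(L)=N\Delta(\wt L).
\end{equation}
We apply Theorem \ref{rigid} to the pairs $(L,\wt L)$ and $(\wt L,L)$. It follows that $d(\wt L)=d$, so the basic system is $d$-orthogonal. Lemma \ref{dict} now gives both relations \eqref{darboux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
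Statement (i) is contained in Propositions \ref{propA} and \ref{propB}.

For (ii), we keep the notation of the previous proof. By \eqref{homo} the exponents of $y$ in $L$ range from $-N$ to $Nd$, so the order is $N(d+1)$. Returning to the original base multiplies both the order and the degree of the eigenvalue by $|k|$. Every positive multiple of $d+1$ occurs as the order of a power of $\wt L$.

In (iii), the condition on the parameters says that the operators $L$ and $\wt L$ of the two basic systems have the same edge data. If it holds, then Proposition \ref{shape}, Theorem \ref{rigid} and Lemma \ref{dict} give \eqref{darboux}.

Conversely, \eqref{darboux} implies \eqref{inter}, by comparison of coefficients. By \eqref{big} there are a nonzero $\phi\in\Cset[y^{-1}]$ and an $A\in\wt\B$ with $Q\phi=\wt W^{-1}A\wt W$. Then $W\phi=f^{-1}A\wt W$, and so
\[
L=(f^{-1}A)\,\wt L\,(f^{-1}A)^{-1}
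\]
in the skew field of fractions of the Ore domain $\A$. The maps $v$ and $\dv_v$ extend to homomorphisms from the multiplicative group of this skew field to abelian groups. Hence they agree on $L$ and $\wt L$, and the edge data coincide.
\end{proof}

\begin{remark}\label{d1}
The assumption $d\ge2$ was needed only in Proposition \ref{nojacobi}. So the classification also covers the orthogonal polynomials whose eigenvalue is a polynomial in $q^n$ or in $q^{-n}$. It does not cover eigenvalues that involve both, such as those of the big $q$-Jacobi polynomials. By Proposition \ref{nojacobi}, such eigenvalues occur only for $d=1$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{rigid} shows at which points the Darboux transformations are performed. If $v(x)>0$, then $x$ is nilpotent on $F_{-k}/F_k$. If $v(x)=0$, then $x=u^{\pm1}$. So the nonzero roots of $f$ and $\wt f$ lie on the finitely many $q$-orbits prescribed by the horizontal edges. In particular, for type A with $b_r>0$ we can take $f$ and $\wt f$ to be powers of $x$.
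\end{remark}

\part{Examples}\label{III}

\section{Systems with small $d$}\label{ex}

For $r=1$, formula \eqref{dA} reads $d+1=a_1k_1(b_1+a_1\deg R)$. For $r\ge2$ we have $h_1\ge2$ and $h_2\ge3$, so $d\ge4$.

\begin{example}
Let $d=2$. There are five basic families, with the following third order operators. As before, $G=x^{-1}R(y)$.
\[
\begin{array}{ll}
L=y^{-1}g(G), & R=1-y,\quad \deg g=3;\\[3pt]
L=y^{-1}(1-c\,Gy^b), & c\ne0,\quad \deg R=3-b,\quad b=0,1,2;\\[3pt]
L=y^{-1}\bigl(1+G\chi(G+\kappa y)\bigr),\quad & R=1-y,\quad \deg\chi=2,\quad \kappa\ne0 .
\end{array}
\]
By Theorem \ref{main}, every $2$-orthogonal system with a $q$-difference eigenoperator of any order is a Darboux transform of one of these, with base $q^k$. For comparison, the differential list in \cite{HST} has two families.
\end{example}

\begin{example}
The first system with two factors has $d=4$. Take $R=1-y$, $(a_1,b_1)=(1,1)$, $(a_2,b_2)=(1,0)$, $g_1(s)=1-\mu s$ and $g_2(s)=1-\nu s$, with $\mu\nu\ne0$. Then \eqref{typeA} is the double sum
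\[
P_n(x)=\sum_{i+j\le n}\frac{(q;q)_n\,(-\mu)^i(-\nu)^j\,q^{\,i(n-j+1)+j(j+1)/2}}{(q;q)_i\,(q;q)_j\,(q;q)_{n-i-j}}\;x^{n-i-j}.
\]
By \eqref{mut1}, these polynomials are eigenfunctions of the fifth order operator
\[
L=y^{-1}(1-\mu Gy)\bigl(1-\nu G(1-\mu Gy)\bigr),
\]
with eigenvalues $q^{-n}$. By \eqref{mut2}, their 6-term recurrence is given by
\[
J=(1-YT)\,G^{-1}T,\qquad Y=y(1-q\nu G),\quad T=1-q\mu GY .
\]
Its last coefficient is
\[
\gamma_4(n)=\mu^2\nu^3q^{3n-2}(1-q^n)(1-q^{n-1})(1-q^{n-2})(1-q^{n-3}).
\]
By Theorem \ref{second}(iii), this system is not a $q$-Darboux transform of any basic system with base $q$ that has one factor or is of type B.
\end{example}

\end{document}
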